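# The Koebe function and the moments of a conformal integral functional

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $W$ be a planar Brownian motion started at $0$, let $\tau$ be its exit time from the unit disc, and let $f$ be a normalized univalent function. After a random time change, the functional
$$T_f:=\int_0^\tau |f'(W_s)|^2\,ds$$
is the exit time from the image of $f$. Davis asked in 1979 in which sense $T_f$ is largest for the Koebe function $k$. Markowsky conjectured that $k$ maximizes $\mathbf E\,T_f^{\,p}$ for $0<p<1/4$, the range in which $\mathbf E\,T_k^{\,p}$ is finite.

We prove that there is an absolute constant $p_0<1/4$ such that the conjecture holds for all univalent functions when $p_0<p<1/4$. For starlike functions we prove it in the whole range $0<p<1/4$. The second result follows from a comparison with a hitting time: given the exit point $Z$, the functional $T_f$ is stochastically smaller than the time a linear Brownian motion needs to hit $|Z|$, with equality for $k$.

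**Keywords:** Time change, exit time, Feynman–Kac formula, Koebe function, Hayman index, starlike domain.

**AMS Classification:** 60J65, 30C55, 30C75.

## 1 Introduction and summary of the results

Let $\mathcal S$ be the class of univalent functions on the unit disc $\mathbb D$ with $f(0)=0$ and $f'(0)=1$, and let $k(\zeta)=\zeta/(1-\zeta)^2$. With $W$, $\tau$ and $T_f$ as in the abstract, put $Z_f:=\lim_{s\uparrow\tau}f(W_s)$. By Lévy's theorem, $(T_f,Z_f)$ has the law of the exit time and exit place of Brownian motion from $f(\mathbb D)$. Rotating $f$ does not change the law of $T_f$.

Davis [6] proposed the law of $T_f$ as a measure of the size of $f$, and asked in what sense $k$ is then the largest element of $\mathcal S$. By Burkholder [5], $\mathbf E\,T_k^{\,p}$ is finite only for $p<1/4$. Markowsky [8] conjectured that
$$\mathbf E\,T_f^{\,p}<\mathbf E\,T_k^{\,p},\qquad 0<p<1/4, \tag{1}$$
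whenever $f\in\mathcal S$ is not a rotation of $k$. The following is known.

**1)** The identity function minimizes all positive moments of $T_f$ (McConnell [9]).

**2)** For $\rho<1$, the mean exit time from $f(\rho\mathbb D)$ is largest for $f=k$ (Markowsky [8]).

**3)** The Koebe function maximizes the moments of $|Z_f|$ (Baernstein [1]), and these are comparable with moments of $T_f$ (Burkholder [5]). The constants in this comparison do not give (1).

**4)** Among simply connected domains whose boundary is at a given distance from $0$, the slit plane has the stochastically largest exit time (Betsakos, Boudabra and Markowsky [2]; see also [3]). In $\mathcal S$ this distance is smallest for $k$, so (1) does not follow.

**5)** The closest result is due to Boudabra [4]. As $t\to\infty$,
$$\mathbf P(T_f>t)/\mathbf P(T_k>t)\to\sqrt{\alpha(f)},$$
where $\alpha(f)$ is the Hayman index. Hence each $f$ satisfies (1) for $p$ above a threshold depending on $f$. The comparison of tails cannot be made uniform in $f$; see Remark 2.3.

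To our knowledge, (1) has not been established on all of $\mathcal S$ for any value of $p$. Our main result gives an interval of such values.

**Theorem 1.1.** *There is an absolute constant $p_0<1/4$ such that, for $p_0<p<1/4$ and every $f\in\mathcal S$,*
$$\mathbf E\,T_f^{\,p}\le \mathbf E\,T_k^{\,p}=\frac{\Gamma(\frac12-2p)}{8^p\sqrt\pi\;\Gamma(1-p)}. \tag{2}$$
*Equality holds only for the rotations of $k$.*

Let $H_a$ be the first hitting time of $a$ by a linear Brownian motion started at $0$ and independent of $W$. Thus $\mathbf E\,e^{-\lambda^2H_a/2}=e^{-\lambda a}$ for $a,\lambda>0$.

**Theorem 1.2.** *Let $f\in\mathcal S$ be starlike.*

**a:** *For every $t>0$, almost surely,*
$$\mathbf P(T_f>t\mid W_\tau)\le \mathbf P(H_{|Z_f|}>t\mid W_\tau), \tag{3}$$
*with equality for $f=k$.*

**b:** *For every non-negative, non-decreasing convex function $\varphi$,*
$$\mathbf E\,\varphi(\log T_f)\le \mathbf E\,\varphi(\log T_k). \tag{4}$$
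*If $f$ is not a rotation of $k$, then (1) holds for all $0<p<1/4$.*

These results fall short of the full conjecture. For non-starlike $f$ and $p\le p_0$, (1) remains open, and we have not computed $p_0$. We do not treat the companion conjecture in [8] on the domains $f(\rho\mathbb D)$.

The approach has a parallel in Salminen and Yor [11]. They use a random time change to identify a functional $\int f'(B_s)^2ds$ of a linear Brownian motion with drift as a hitting time, and they find Laplace transforms from the Feynman–Kac equation. In the plane, we first identify $T_k$ with a linear hitting time, and this identity becomes an inequality for starlike functions. For a general $f$, we regard $T_f$ as an integral functional of Brownian motion in the slit plane and expand its Laplace transform there.

Section 2 treats starlike functions and the slit plane. Section 3 compares Laplace transforms when $\alpha(f)$ is bounded below. Section 4 removes this restriction and proves Theorem 1.1. The facts we need about univalent functions are stated in the Appendix. The table lists the comparisons obtained.

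| Ref. | Functions | Comparison |
|---|---|---|
| (10) | $f=k$ | $T_k\overset{(d)}{=}H_{\lvert Z_k\rvert}$ |
| (3) | starlike | $T_f$ is stochastically below $H_{\lvert Z_f\rvert}$, given $W_\tau$ |
| (1), (4) | starlike | $\mathbf E\,T_f^{\,p}\le\mathbf E\,T_k^{\,p}$ for $0<p<1/4$ |
| (2) | all of $\mathcal S$ | $\mathbf E\,T_f^{\,p}\le\mathbf E\,T_k^{\,p}$ for $p_0<p<1/4$ |

## 2 Exit times and linear hitting times

Let $f$ be univalent with $f(0)=0$, and let $\lambda>0$. Put $y=\log(1/|\zeta|)$, $r=|f(\zeta)|$, $q=\zeta f'/f$ and
$$\Psi(\zeta):=\int_0^y e^{-\lambda r\cosh s}\,ds .$$
We claim that, as distributions on $\mathbb D$,
$$\Delta\Psi-\lambda^2|f'|^2\Psi=\lambda e^{-\lambda r\cosh y}\,\sigma-2\pi\delta_0,\qquad \sigma:=\frac{r}{2|\zeta|^3}\Big(|\zeta|^2|q+1|^2-|q-1|^2\Big). \tag{5}$$

To see this, regard $\Psi$ as a function of $x=\log r$ and $y$. Both are harmonic off the origin, so
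$$|\zeta|^2\Delta\Psi=|q|^2\Psi_{xx}-2(\operatorname{Re}q)\Psi_{xy}+\Psi_{yy}.$$
Direct differentiation gives
$$\Psi_{xx}-\lambda^2r^2\Psi=\Psi_{yy}=-\lambda r\sinh y\;e^{-\lambda r\cosh y},\qquad \Psi_{xy}=-\lambda r\cosh y\;e^{-\lambda r\cosh y}.$$
Since $|\zeta f'|=r|q|$, this proves (5) off the origin. Near the origin $\sigma$ and $\Psi-y$ are bounded, which accounts for the point mass.

**Proposition 2.1.** *If $f\in\mathcal S$ is starlike, then (3) holds. If moreover $f$ is not a rotation of $k$, then $T_f$ and $H_{|Z_f|}$ have different laws.*

*Proof.* We have $\operatorname{Re}q>0$ and $q(0)=1$. Schwarz's lemma, applied to $(q-1)/(q+1)$, gives $\sigma\ge0$. It also shows that $\sigma$ vanishes identically only for the rotations of $k$.

Suppose first that $f$ is analytic on the closed disc. Let $\psi\ge0$ be smooth on the circle. By the Feynman–Kac formula,
$$v(\zeta):=\mathbf E_\zeta\big[e^{-\lambda^2T_f/2}\psi(W_\tau)\big]$$
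solves $\Delta v=\lambda^2|f'|^2v$ with boundary values $\psi$. On the circle $\Psi$ vanishes and has inner normal derivative $e^{-\lambda|f|}$. Green's formula and (5) give
$$\mathbf E\big[\psi(W_\tau)\big(e^{-\lambda^2T_f/2}-e^{-\lambda|Z_f|}\big)\big]=\frac\lambda{2\pi}\int_{\mathbb D}v\,e^{-\lambda r\cosh y}\,\sigma\,dA, \tag{6}$$
where $dA$ is area measure.

Multiply (6) by $2/\lambda^2$. The left side becomes the Laplace transform, at $\lambda^2/2$, of
$$t\mapsto \mathbf E[\psi(W_\tau);\,T_f\le t]-\mathbf E[\psi(W_\tau);\,H_{|Z_f|}\le t].$$
On the right, $v(\zeta)$ is the Laplace transform of a positive measure, and $\lambda^{-1}e^{-\lambda L}$ is the transform of $(2\pi t)^{-1/2}e^{-L^2/2t}$. The factor $\sigma$ is non-negative and does not depend on $\lambda$. By uniqueness of Laplace transforms and right continuity, the displayed function of $t$ is non-negative. This is (3).

In general, apply the above to $f_\rho(\zeta)=f(\rho\zeta)/\rho$. Let $\tau_\rho$ be the exit time from $\rho\mathbb D$. By scaling, $(T_{f_\rho},Z_{f_\rho},W_\tau)$ has the law of
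$$\Big(\rho^{-2}\int_0^{\tau_\rho}|f'(W_s)|^2ds,\ \ \rho^{-1}f(W_{\tau_\rho}),\ \ \rho^{-1}W_{\tau_\rho}\Big),$$
which converges almost surely to $(T_f,Z_f,W_\tau)$ as $\rho\uparrow1$. Fatou's lemma gives (3).

Finally take $\psi=1$. For $\rho\ge1/2$, the function $v$ belonging to $f_\rho$ is at least $\mathbf E_{\rho\zeta}\,e^{-2\lambda^2T_f}$, which is bounded below for $\zeta$ in a compact set. If $\sigma\not\equiv0$, the right side of (6) therefore stays away from $0$ as $\rho\uparrow1$. So the Laplace transforms of $T_f$ and $H_{|Z_f|}$ differ. $\square$

It is convenient to enlarge all domains by the factor $4$. Let
$$\Omega:=4k(\mathbb D)=\mathbb C\setminus(-\infty,-1],\qquad \eta=a+ib:=\sqrt{1+z}\quad(a>0),\qquad g:=\log\Big|\frac{\eta+1}{\eta-1}\Big|.$$
Let $B$ be a planar Brownian motion and $T$ its exit time from $\Omega$. For $f\in\mathcal S$ put
$$U_f(\lambda):=1-\mathbf E\,e^{-8\lambda^2T_f}.$$
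Then, for $0<p<1$,
$$\mathbf E\,T_f^{\,p}=\frac{2p}{8^p\,\Gamma(1-p)}\int_0^\infty\lambda^{-1-2p}\,U_f(\lambda)\,d\lambda. \tag{7}$$

The formulas below are of the type found by Sommerfeld [12] for diffraction by a half-plane. For the joint law of the exit time and place of the slit plane, see also Panzo [10].

**Proposition 2.2.**

**a:** *The function $G_\lambda(z):=\int_0^{g(z)}e^{-\lambda|z|\cosh s}ds$ satisfies, for $\psi\geq 0$,*
$$\mathbf E_0\int_0^Te^{-\lambda^2t/2}\psi(B_t)\,dt=\frac1\pi\int_\Omega G_\lambda\,\psi\,dA. \tag{8}$$

**b:** *The function $u_\lambda(z):=\mathbf E_z\,e^{-\lambda^2T/2}$ is given by*
$$u_\lambda=\tfrac12\Big(e^{2\lambda ab}\operatorname{erfc}\big(\sqrt\lambda(a+b)\big)+e^{-2\lambda ab}\operatorname{erfc}\big(\sqrt\lambda(a-b)\big)\Big). \tag{9}$$

**c:** *We have*
$$U_k(\lambda)=\operatorname{erf}\sqrt\lambda,\qquad T_k\overset{(d)}{=}H_{|Z_k|}, \tag{10}$$
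*and the equality in (2) holds for all $0<p<1/4$.*

*Proof.* **a:** For $f=4k$ we have $\sigma=0$ in (5). Hence $\Delta G_\lambda=\lambda^2G_\lambda-2\pi\delta_0$ in $\Omega$. Since $G_\lambda$ tends to $0$ at the slit and at infinity, the maximum principle identifies $G_\lambda/\pi$ with the resolvent density.

**b:** In the variables $s=(a+b)/\sqrt2$ and $t=(a-b)/\sqrt2$, the equation $\Delta u=\lambda^2u$ reads $u_{ss}+u_{tt}=4\lambda^2(s^2+t^2)u$. It is solved by $e^{\lambda(s^2-t^2)}\operatorname{erfc}(\sqrt{2\lambda}\,s)$, and by the same function with $s$ and $t$ exchanged. The right side of (9) is bounded and equals $1$ for $a=0$.

**c:** Putting $\eta=1$ in (9) gives $U_k$. By conformal invariance, $4|Z_k|$ has the law of $1+b^2$ with $b$ standard Cauchy. Now (10) follows from
$$\frac1\pi\int_{\mathbb R} \frac{e^{-\lambda(1+b^2)}}{1+b^2}\,db=\operatorname{erfc}\sqrt\lambda .$$
The moments follow from (7) by partial integration. $\square$

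*Proof of Theorem 1.2.* Inequality (3) is Proposition 2.1. For $f=k$ its two sides have the same expectation by (10), so they are equal.

Next, $H_{|Z_f|}$ has the law of $|Z_f|^2H_1$. Apply Theorem 5.3 to $x\mapsto\varphi(2x+\log H_1)$ for each fixed value of $H_1$. This gives
$$\mathbf E\,\varphi(\log T_f)\le\mathbf E\,\varphi(\log H_{|Z_f|})\le\mathbf E\,\varphi(\log H_{|Z_k|})=\mathbf E\,\varphi(\log T_k).$$
For $\varphi(x)=e^{px}$ with $p<1/4$, all terms are finite. If $f$ is not a rotation of $k$, the first inequality is strict, because the two laws are stochastically ordered and different. $\square$

**Remark 2.3.** There is no $t>0$ at which $k$ maximizes $\mathbf P(T_f>t)$, even among starlike functions. For small $c>0$, the function $f=k/(1+ck)$ omits exactly the rays $(-\infty,-1/(4-c)]$ and $[1/c,\infty)$. Hence
$$\mathbf P(T_f>t)\ge \mathbf P\big(T_k>t(1-c/4)^2\big)-\mathbf P\big(\sup_{s\le t}|W_s|\ge1/c\big).$$
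By (10), $T_k$ has a positive continuous density. So the right side exceeds $\mathbf P(T_k>t)$ when $c$ is small.

## 3 Feynman–Kac approach to functions of large Hayman index

Fix $\alpha_0\in(0,1/4]$. In this section the positive constants $C$ and $c$, and those implied by $O(\cdot)$, depend only on $\alpha_0$.

Let $f\in\mathcal S$ have $\alpha(f)\ge\alpha_0$. After a rotation, $1$ is a direction of maximal growth. Write
$$\Phi(z):=4f\big(k^{-1}(z/4)\big)=z\,e^{h(z)},\qquad z\in\Omega,\quad h(0)=0 .$$
By Theorems 5.1 and 5.2,
$$\int_\Omega|h'|^2dA\le C,\qquad \log\alpha_0\le\operatorname{Re}h\le0\ \text{ on }[0,\infty). \tag{11}$$
The random time change gives
$$16\,T_f\overset{(d)}{=}\int_0^T|\Phi'(B_t)|^2dt,\qquad B_0=0. \tag{12}$$

Put $dA^*=dA/|z|^2$ and $\omega(x)=\min(x,1/x)$. We record the deviation of $f$ from $k$, scale by scale, in the measure
$$\nu(I):=\int_{\{|\Phi|\in I\}}|h'|^2dA+A^*\{z\notin\Phi(\Omega):|z|\in I\},\qquad I\subset(0,\infty).$$
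It vanishes only for $f=k$. For $\ell\ge1$ let
$$N(\ell):=\nu((0,\ell]),\qquad D(\ell):=\int\omega\Big(\frac{1+s}\ell\Big)^{1/12}\nu(ds).$$
The second part of $\nu$ is carried by $[1,\infty)$ and is at most $2\pi\,ds/s$. Together with (11), this shows that $D(\ell)\le C$.

**Proposition 3.1.** *The total mass of $\nu$ is at most $C$, and*
$$U_f(\lambda)-U_k(\lambda)\le\begin{cases}\sqrt\lambda\,\big(C\,D(1/\lambda)-c\,N(1/\lambda)\big),&\lambda\le1,\\[2pt] C\,D(1),&\lambda\ge1.\end{cases} \tag{13}$$

In (13), a deviation at scale $s$ gives a positive term that is concentrated near $1/\lambda=s$, and a negative term at every larger scale. When $p$ is close to $1/4$, the negative terms will dominate in (7).

For the proof, fix $\lambda$ and set
$$\ell:=\max(1,1/\lambda),\quad \tilde h:=h-h(\ell-1),\quad \chi:=\operatorname{Re}\tilde h,\quad \gamma:=\operatorname{Re}h(\ell-1),\quad \mu:=\lambda e^\gamma .$$
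If $\lambda\le1$, then $\alpha_0\le\mu\ell\le1$ by (11). If $\lambda\ge1$, then $\tilde h=h$ and $\mu=\lambda$.

### 3.1 Weighted estimates

Let $\varrho(z)$ be the hyperbolic distance in $\Omega$ from $\ell-1$ to $z$. With $\hat\eta=\eta/\sqrt\ell$,
$$\cosh\varrho=\frac{1+|\hat\eta|^2}{2\operatorname{Re}\hat\eta}. \tag{14}$$
Put $\mathcal E:=\int_\Omega e^{-\varrho/4}|h'|^2dA$. By (11), $\mathcal E\le C$.

**Lemma 3.2.**

**a:** $\ e^{2|\tilde h|}\le Ce^{\varrho/4}$, $\ |\tilde h|^2\le C\mathcal E e^{\varrho/4}$, $\ \mathcal E\le C\,D(\ell)$.

**b:** $\ \int_\Omega\omega(|z|/\ell)\,e^{3\varrho/4}\,dA^*\le C$.

**c:** $\ \mu^2\int_\Omega G_\mu\,e^{2|\tilde h|}\big(|\tilde h|^2+|zh'|^2\big)\,dA\le C\ell^{-1/2}\mathcal E$.

*Proof.* **a:** Expand $\tilde h=\sum_{n\ge1}a_n\zeta^n$ in $\zeta=(\hat\eta-1)/(\hat\eta+1)$. Here $e^{-\varrho}\le1-|\zeta|^2\le4e^{-\varrho}$. By the Cauchy–Schwarz inequality and (11),
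$$|\tilde h|^2\le\sum n|a_n|^2\cdot\log\frac1{1-|\zeta|^2}\le C\varrho,$$
which gives the first bound. Also $\mathcal E$ is comparable with $\sum n^{3/4}|a_n|^2$, while $\sum n^{-3/4}|\zeta|^{2n}\le C(1-|\zeta|^2)^{-1/4}$. This gives the second bound.

By (14), $e^\varrho\ge\max(|\hat\eta|,1/|\hat\eta|)$. Therefore $(1+|z|)/\ell$ lies between $e^{-2\varrho}$ and $3e^{2\varrho}$. By the first bound and (11), $(1+|\Phi|)/(1+|z|)$ lies between $ce^{-\varrho}$ and $Ce^{\varrho}$. Hence $e^{-3\varrho}\le C\omega((1+|\Phi|)/\ell)$, and the third bound follows.

**b:** For $|z|\le1/2$ we have $e^\varrho\le C\sqrt\ell$ and $\omega(|z|/\ell)=|z|/\ell$, so this region contributes at most $C$. For $|z|>1/2$ we have $|\eta|^2\le3|z|$. Using $\omega(x)\le4x/(1+x)^2$ we obtain
$$\omega(|z|/\ell)\,dA^*\le C(1+|\hat\eta|^2)^{-2}\,dA(\hat\eta).$$
By (14) it remains to note that $(1+|\hat\eta|^2)^{-5/4}(\operatorname{Re}\hat\eta)^{-3/4}$ is integrable over the right half-plane.

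**c:** Suppose first that $\lambda\le1$ or $|z|\ge1/2$. Then
$$\mu^2G_\mu\le\mu^2g\,e^{-\mu|z|}\le C\ell^{-2}g\,e^{-\alpha_0|z|/\ell}.$$
We use two bounds for $g$. From $g\le2\operatorname{Re}\eta/|\eta-1|^2$ and (14),
$$|z|^2g\le4\ell^{3/2}(1+|\hat\eta|^2)^2e^{-\varrho}.$$
From $|z|\le1/\sinh^2(g/2)$ we get $g\le2|z|^{-1/2}$. Since $|\hat\eta|^2\le1+|z|/\ell$, it follows that
$$\mu^2|z|^2G_\mu\le C\ell^{-1/2}\min\big(e^{-\varrho},\ \omega(|z|/\ell)\big).$$
Use the first entry of the minimum for the term with $h'$, and the second for the term with $\tilde h$. Parts **a** and **b** then give the claimed bound over this region.

If $\lambda>1$ and $|z|<1/2$, then $|\tilde h|^2+|h'|^2\le C\mathcal E$ by **a** and Cauchy's estimate. Moreover, by (8),
$$\mu^2\int_\Omega G_\mu\,dA=2\pi U_k(\mu)\le2\pi . \tag{15}$$
This completes the proof. $\square$

### 3.2 The first variation

Let
$$\kappa(\mu):=\mu\,U_k'(\mu)=\sqrt{\mu/\pi}\;e^{-\mu}.$$
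For $x\ge0$ put
$$\Theta_1(x):=e^{-2x}+\sqrt{\pi x}\,e^{-x}\operatorname{erf}\sqrt x,\qquad \Theta_2(x):=\frac{\Theta_1(x)-1}{x}.$$
Both are smooth on $[0,\infty)$, and $\Theta_1(0)=1$. Fix smooth extensions to $\mathbb R$ which are constant near $-\infty$, and define
$$w(r):=\Theta_1\big(\mu(r-1)\big)+\mu\,\Theta_2\big(\mu(r-1)\big),\qquad r\ge0 .$$
For $n\le2$ and $x\ge-1$ we have $|\Theta_i^{(n)}(x)|\le C(2+x)^{-n-1}$. It follows that, for $\lambda\le1$,
$$\big|w(r)-\mathbf 1_{\{r\le\ell\}}\big|\le C\,\omega\Big(\frac{1+r}\ell\Big),\qquad r|w'(r)|+r^2|w''(r)|\le C\,\omega(r/\ell). \tag{16}$$
For $\lambda\ge1$, treating $r\le2$ and $r\ge2$ separately gives (16) with $C\lambda^3$ in place of $C$.

The next identity is a variational formula of Hadamard's type.

**Lemma 3.3.** *If $j$ is analytic in $\Omega$ with finite Dirichlet integral, then*
$$\Lambda(j):=\frac{\mu^2}\pi\int_\Omega G_\mu u_\mu\operatorname{Re}(zj)'\,dA=\kappa(\mu)\Big(\operatorname{Re}j(0)+\frac1{2\pi}\int_\Omega w(|z|)\operatorname{Re}(zj')\,dA^*\Big).$$

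*Proof.* Both sides are continuous on the Dirichlet space, because $G_\mu$ decays exponentially and $w(r)=O(1/r)$. We may therefore take $j$ to be a polynomial in $(\eta-1)/(\eta+1)$.

Drop the index $\mu$, write $\partial=\partial/\partial z$, and set
$$Q:=z\big(\partial G\,\partial u+\kappa\,(\partial g)^2\big),\qquad\text{where}\quad \partial g=-\frac1{2z\eta}.$$
Off the origin, $\bar\partial Q=\frac{\mu^2}4z\,\partial(Gu)$. Since $Gu$ vanishes on the slit, partial integration and Stokes' theorem give
$$\Lambda(j)=-\frac4\pi\operatorname{Re}\int_\Omega\bar\partial(Qj)\,dA=-\operatorname{Re}\frac2{\pi i}\oint Qj\,dz. \tag{17}$$
The contour consists of the two sides of the slit and of circles around $0$, $-1$ and $\infty$.

On the slit write $z=-r$ and $x=\mu(r-1)$. There $\partial G=e^{-\mu r}\partial g$ and $\partial u=u_a/(4\eta)$. By (9), $u_a=-2\sqrt{\mu/\pi}\,e^x\Theta_1(x)$. Hence, on both sides of the slit,
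$$Q=\frac{\kappa\,(\Theta_1(x)-1/r)}{4(1-r)}=-\frac{\kappa\,w(r)}{4r}.$$

The function $\eta^2Q$ is smooth in $\eta$ near $\eta=0$, and by the last formula it vanishes there. So $Q=O(|1+z|^{-1/2})$, and the circle around $-1$ contributes nothing in the limit. The same holds at infinity, where $Q=O(|z|^{-2})$. Near the origin, $Q=\kappa/(4z)+O(1)$.

Let $j_+$ and $j_-$ be the values of $j$ on the upper and lower sides of the slit. Then (17) becomes
$$\Lambda(j)=\kappa\operatorname{Re}j(0)+\frac\kappa{2\pi}\int_1^\infty w(r)\operatorname{Im}(j_+-j_-)\,\frac{dr}r .$$
In polar coordinates $\operatorname{Re}(zj')=\partial_\theta\operatorname{Im}j$, so the last integral equals the area integral in the statement. $\square$

### 3.3 An area identity

Univalence enters through the following weighted form of the classical area principle. It shows that the first variation is of second order in $h$.

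**Lemma 3.4.** *For $\lambda\le1$,*
$$\int_\Omega w(|z|)\operatorname{Re}(zh')\,dA^*=-N(\ell)+O(D(\ell)).$$
*For $\lambda\ge1$ the same holds with error $O(\lambda^3D(1))$.*

*Proof.* Put $\xi=\log|z|$, $v(\xi)=w(e^\xi)$ and $\tilde\Phi=ze^{\tilde h}$. Note that $\operatorname{Re}(zh')=\partial_\xi\chi$. We have the identity
$$v(\xi+\chi)|1+zh'|^2-v(\xi)=v(\xi+\chi)|zh'|^2+\partial_\xi(v\chi)+v(\xi)\operatorname{Re}(zh')+\mathcal R, \tag{18}$$
where
$$\mathcal R=\big[v(\xi+\chi)-v(\xi)-v'(\xi)\chi\big]+2\big[v(\xi+\chi)-v(\xi)\big]\operatorname{Re}(zh').$$

Integrate (18) against $dA^*$ over $\Omega\cap\{|z|>\varepsilon\}$ and let $\varepsilon\downarrow0$. The Jacobian of $\tilde\Phi$ with respect to $A^*$ is $|1+zh'|^2$, and $\tilde\Phi$ is injective. It maps the circle $|z|=\varepsilon$ to a curve on which $\log|\tilde\Phi|=\log\varepsilon+\chi(0)+O(\varepsilon)$. So the integral of the left side tends to
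$$-2\pi w(0)\chi(0)-\int_{\mathbb C\setminus\tilde\Phi(\Omega)}w(|z|)\,dA^* .$$
Integration along rays shows that the integral of $\partial_\xi(v\chi)$ tends to $-2\pi w(0)\chi(0)$. Here we use that $\chi=O(\sqrt\varrho)$ and $w(r)=O(1/r)$. Since $|\tilde\Phi|=e^{-\gamma}|\Phi|$, we obtain
$$\int_\Omega w(|z|)\operatorname{Re}(zh')\,dA^*=-\int w(e^{-\gamma}s)\,\nu(ds)-\int_\Omega\mathcal R\,dA^* .$$

Let $\lambda\le1$. By (11) and (16), $\int w(e^{-\gamma}s)\,\nu(ds)=N(\ell)+O(D(\ell))$. Writing $\omega$ for $\omega(|z|/\ell)$, Taylor's formula and (16) give
$$|\mathcal R|\le C\,\omega\,e^{|\chi|}\big(\chi^2+|\chi|\,|zh'|\big).$$
By Lemma 3.2 **a** and **b**, the first term has integral at most $C\mathcal E$. By the Cauchy–Schwarz inequality, the second has integral at most
$$C\mathcal E^{1/2}\Big(\int\omega^2e^{2|\chi|}\chi^2e^{\varrho/4}\,dA^*\Big)^{1/2}\le C\mathcal E .$$
Now use $\mathcal E\le CD(\ell)$. For $\lambda\ge1$, only the constant in (16) changes. $\square$

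### 3.4 Proof of Proposition 3.1

By (12),
$$U_f(\lambda)=1-\mathbf E_0\exp\Big(-\frac{\mu^2}2\int_0^T|\tilde\Phi'(B_t)|^2dt\Big).$$
We bound the concave function $1-e^{-x}$ by its tangent at $x=\mu^2T/2$. The Markov property and (8) give
$$U_f(\lambda)\le U_k(\mu)+\frac{\mu^2}{2\pi}\int_\Omega G_\mu u_\mu\big(|\tilde\Phi'|^2-1\big)\,dA .$$
Here
$$|\tilde\Phi'|^2=e^{2\chi}|1+zh'|^2=1+2\operatorname{Re}(z\tilde h)'+O\big(e^{2|\chi|}(\chi^2+|zh'|^2)\big).$$
Since $u_\mu\le1$, Lemma 3.2 **c** yields
$$U_f(\lambda)\le U_k(\mu)+\Lambda(\tilde h)+C\ell^{-1/2}\mathcal E. \tag{19}$$

If $\lambda\ge1$, Lemmas 3.3 and 3.4 give $\Lambda(h)\le C\kappa(\lambda)\lambda^3D(1)\le CD(1)$. So (13) follows from (19).

Now let $\lambda\le1$, and put $\delta:=\Lambda(\tilde h)/\kappa(\mu)$. Both $\kappa(\mu)$ and $U_k(\mu)$ are comparable with $\sqrt\lambda=\ell^{-1/2}$. The Cauchy–Schwarz inequality, (15) and Lemma 3.2 **c** therefore give
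$$\delta^2\le C\mathcal E\le C .$$
Since $\operatorname{Re}\tilde h(0)=-\gamma$, Lemmas 3.3 and 3.4 give
$$\gamma+\delta=-\frac{N(\ell)}{2\pi}+O(D(\ell)). \tag{20}$$
As $\gamma$, $\delta$ and $D(\ell)$ are bounded, $N(\ell)\le C$ for all $\ell$. This bounds the mass of $\nu$.

By Taylor's formula,
$$U_k(\mu)+\kappa(\mu)\delta\le U_k(\mu e^\delta)+C\sqrt\lambda\,\delta^2 .$$
Hence (19) becomes
$$U_f(\lambda)\le U_k(\lambda e^{\gamma+\delta})+C\sqrt\lambda\,D(\ell).$$
By the mean value theorem, $U_k(\lambda e^{\gamma+\delta})-U_k(\lambda)=(\gamma+\delta)\kappa(\lambda')$ with $c\lambda\le\lambda'\le C\lambda$. Thus $c\sqrt\lambda\le\kappa(\lambda')\le C\sqrt\lambda$, and (20) gives (13). $\square$

## 4 Moments of order close to 1/4

Put $\epsilon:=\frac12-2p$, and assume $0<\epsilon\le1/24$.

### 4.1 Functions of large index

**Proposition 4.1.** *There are $\epsilon_1>0$ and $C$, depending only on $\alpha_0$, such that the following hold when $\epsilon\le\epsilon_1$ and $\alpha(f)\ge\alpha_0$.*

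**a:** *$\mathbf E\,T_f^{\,p}<\mathbf E\,T_k^{\,p}$, unless $f$ is a rotation of $k$.*

**b:** *For every $R\ge1$,*
$$\int_{1/R}^\infty\lambda^{-1-2p}\big(U_f-U_k\big)\,d\lambda\le CR^{-\epsilon}. \tag{21}$$

*Proof.* Let $1\le R\le\infty$. By (13), the left side of (21) is at most
$$CD(1)+\int_1^R\big(CD(\ell)-cN(\ell)\big)\,\ell^{-1-\epsilon}\,d\ell .$$
Write $S=1+s$. Since $\epsilon\le1/24$,
$$S^{-1/12}+\int_1^\infty\omega(S/\ell)^{1/12}\ell^{-1-\epsilon}d\ell\le CS^{-\epsilon},\qquad \int_1^R\mathbf 1_{\{s\le\ell\}}\ell^{-1-\epsilon}d\ell\ge\frac{(S^{-\epsilon}-R^{-\epsilon})^+}\epsilon .$$
By Fubini's theorem, the left side of (21) is therefore at most
$$\int\Big(C_1S^{-\epsilon}-\frac c\epsilon\,(S^{-\epsilon}-R^{-\epsilon})^+\Big)\,\nu(ds),$$
where $C_1$ and $c$ do not depend on $\epsilon$.

Choose $\epsilon_1<c/C_1$. For $R=\infty$ the integrand is negative, and **a** follows from (7). For $R<\infty$ the integrand is at most $C_1R^{-\epsilon}$, and **b** follows from the bound on the mass of $\nu$. $\square$

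### 4.2 Functions of small index

We cut $f(\mathbb D)$ at the scale where its growth falls behind that of $k$ by the factor $\alpha_0$, and send the end of the cut to infinity. The tail estimates in the proof are similar to those in Section 3 of [4].

**Proposition 4.2.** *There is an absolute constant $K$ with the following property. If $\alpha(f)<\alpha_0\le1/4$, then there are $R\ge1$ and $F\in\mathcal S$ with $\alpha(F)\ge\alpha_0$ such that*
$$U_f(\lambda)\le U_F(\lambda)+KR^{-1/2},\qquad \lambda>0, \tag{22}$$
$$U_f(\lambda)\le K\sqrt{\alpha_0\lambda}+K\lambda^2R^{3/2},\qquad \lambda\le1/R. \tag{23}$$

*Proof.* Use the notation of Theorem 5.1. Choose $\rho$ with $\alpha_f(\rho)=\alpha_0$, and rotate $f$ so that $|f(\rho)|=M(\rho)$. Put $R:=2M(\rho)$. Since $M(\rho)\ge\rho$, we have $(1-\rho)^2\le\alpha_0$. Hence $\rho\ge1/2$ and $R\ge1$. Also $(1-\rho)^2=\alpha_0\rho/M(\rho)\le1/R$.

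*The maximal function.* Let $f^*:=\sup_{t<\tau}|f(W_t)|$. We claim that
$$\mathbf P(f^*>es)\le\sqrt{\alpha'/s}, \tag{24}$$
with $\alpha'=1$ for all $s>0$, and with $\alpha'=\alpha_0$ for $s\ge R$.

Suppose $|f(\zeta)|=s$. If $s\ge R$, then $|\zeta|>\rho$. So in both cases
$$s\le\frac{\alpha'|\zeta|}{(1-|\zeta|)^2}\le\frac{\alpha'}{\log^2(1/|\zeta|)}.$$
Apply Jensen's formula to $f-se^{i\vartheta}$, which has at most one zero, and average over $\vartheta$. This shows that every circular mean of $\log^+(|f|/s)$ is at most $\sqrt{\alpha'/s}$. Doob's inequality for the submartingale $\log^+(|f(W_t)|/s)$ gives (24).

*Proof of (23).* Let $T'$ be the exit time of the time-changed process $f(W)$ from $f(\mathbb D)\cap\{|z|<1/\lambda\}$. Optional stopping gives $2\mathbf E\,T'\le\mathbf E\min(f^*,1/\lambda)^2$. Thus
$$U_f(\lambda)\le\mathbf P(f^*\ge1/\lambda)+8\lambda^2\mathbf E\,T'\le5\,\mathbf E\min(1,\lambda f^*)^2=10\lambda^2\int_0^{1/\lambda}s\,\mathbf P(f^*>s)\,ds .$$
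Use (24) with $\alpha'=1$ for $s\le eR$, and with $\alpha'=\alpha_0$ beyond. This gives (23).

*The function $F$.* Let $\beta=4\rho/(1+\rho)^2\le1$. Let $P$ be the conformal map of $\mathbb D$ onto $\mathbb D\setminus[\rho,1)$ determined by
$$\frac{P}{(1+P)^2}=\frac{\beta\zeta}{(1+\zeta)^2}.$$
Then $P'(0)=\beta$, and $\rho-P(\zeta)\sim\rho^2(1-\zeta)^2/(\beta(1-\rho^2))$ as $\zeta\uparrow1$. Since $f\circ P$ omits $f(\rho)$,
$$F:=\frac1\beta\cdot\frac{f\circ P}{1-(f\circ P)/f(\rho)}$$
belongs to $\mathcal S$. By the bound on $f'/f$ in Theorem 5.1,
$$\alpha(F)\ge\lim_{\zeta\uparrow1}(1-\zeta)^2|F(\zeta)|=\frac{(1-\rho^2)|f(\rho)|^2}{\rho^2|f'(\rho)|}\ge\frac{(1-\rho)^2|f(\rho)|}\rho=\alpha_0 .$$

*Proof of (22).* Let $\tau'$ be the exit time of $W$ from $\mathbb D\setminus[\rho,1)$. The formula for $P$ shows that
$$\mathbf P(\tau'<\tau)=\frac2\pi\arcsin\frac{1-\rho}{1+\rho}\le1-\rho\le R^{-1/2}.$$
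By the random time change,
$$T'':=\int_0^{\tau'}\frac{|f'(W_t)|^2}{|1-f(W_t)/f(\rho)|^4}\,dt\ \overset{(d)}{=}\ \beta^2T_F .$$
On $\{\tau'=\tau\}$ we have $T_f\le(1+2f^*/R)^4\,T''$. For $x\ge0$ and $m\ge1$ we have $e^{-x}-e^{-mx}\le\min(1,\log m)$. Therefore
$$U_f(\lambda)\le U_F(\lambda)+R^{-1/2}+\mathbf E\min(1,8f^*/R).$$
By (24), the last term is at most an absolute constant times $R^{-1/2}$. $\square$

### 4.3 Proof of Theorem 1.1

Take $\alpha_0:=\min(1/4,(4K)^{-2})$. From now on all constants are absolute. Let $\epsilon\le\epsilon_1$. If $\alpha(f)\ge\alpha_0$, the assertion is Proposition 4.1 **a**.

Let $\alpha(f)<\alpha_0$, and take $R$ and $F$ from Proposition 4.2. By (22), and by (21) applied to $F$,
$$\int_{1/R}^\infty\lambda^{-1-2p}(U_f-U_k)\,d\lambda\le CR^{-\epsilon}+\frac K{2p}R^{-\epsilon}.$$
For $\lambda\le1$ we have $U_k(\lambda)=\operatorname{erf}\sqrt\lambda\ge\sqrt\lambda/2$. So by (23) and the choice of $\alpha_0$,
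$$\int_0^{1/R}\lambda^{-1-2p}(U_f-U_k)\,d\lambda\le-\frac{R^{-\epsilon}}{4\epsilon}+KR^{-\epsilon}.$$
The sum of the two integrals is at most $\big(C_2-\frac1{4\epsilon}\big)R^{-\epsilon}$, with $C_2$ absolute. By (7), $\mathbf E\,T_f^{\,p}<\mathbf E\,T_k^{\,p}$ as soon as $\epsilon<1/(4C_2)$. The theorem follows with
$$p_0:=\frac14-\frac12\min\Big(\frac1{24},\ \epsilon_1,\ \frac1{4C_2}\Big).\qquad\square$$

## 5 Appendix on univalent functions

The following results can be found in Chapters 2, 5 and 7 of Duren [7]. Recall also that $f\in\mathcal S$ is starlike if and only if $\operatorname{Re}(\zeta f'/f)>0$.

**Theorem 5.1** (Koebe, Hayman). *Let $f\in\mathcal S$ and $M(\rho):=\max_{|\zeta|=\rho}|f(\zeta)|$. Then $f(\mathbb D)$ contains $\{|z|<1/4\}$, and*
$$\Big|\frac{\zeta f'(\zeta)}{f(\zeta)}\Big|\le\frac{1+|\zeta|}{1-|\zeta|}.$$
*The functions $(1-\rho)^2|f(\rho e^{i\theta})|/\rho$ and $\alpha_f(\rho):=(1-\rho)^2M(\rho)/\rho$ are non-increasing in $\rho$ and tend to $1$ as $\rho\downarrow0$. The limit $\alpha(f):=\alpha_f(1-)$ is the Hayman index. If $\alpha(f)>0$, there is a direction $e^{i\theta}$ of maximal growth, that is, one for which $(1-\rho)^2|f(\rho e^{i\theta})|\to\alpha(f)$.*

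**Theorem 5.2** (Bazilevich). *Let $f\in\mathcal S$ have $\alpha(f)>0$ and direction of maximal growth $1$. Write $\log(f(\zeta)/\zeta)=2\sum\gamma_n\zeta^n$. Then $\sum n|\gamma_n-1/n|^2\le\frac12\log(1/\alpha(f))$. Equivalently,*
$$\int_{\mathbb D}\big|\big(\log(f/k)\big)'\big|^2\,dA\le2\pi\log\frac1{\alpha(f)}.$$

**Theorem 5.3** (Baernstein [1]). *For $f\in\mathcal S$ and every non-negative, non-decreasing convex function $\varphi$,*
$$\mathbf E\,\varphi(\log|Z_f|)\le\mathbf E\,\varphi(\log|Z_k|).$$

In [1] the last inequality is stated for integral means over circles of radius $\rho<1$. The form above follows from Fatou's lemma on the left and Jensen's inequality on the right, since $\log|k(\zeta)/\zeta|$ is the Poisson integral of its boundary values.
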